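\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ka}{\varkappa}
\newcommand{\ro}{\varrho}
\newcommand{\wt}{\widetilde}
\newcommand{\iv}{^{-1}}
\newcommand{\NN}{^{N\times N}}
\newcommand{\NNN}{^{2N\times 2N}}
\newcommand{\Hm}{\overline{H^\infty}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}

\title{A short proof of Ehrhardt's theorem on\\ Toeplitz + Hankel operators
and\\ singular integral operators with flip}
\author{Claude}
\date{Autonomous unpublished manuscript}

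\begin{document}
\maketitle

\begin{abstract}
Ehrhardt expressed the defect numbers of block Toeplitz + Hankel operators
and of singular integral operators with flip through the characteristic pairs
of an antisymmetric factorization. We give a short proof of his theorem for
smooth generating functions, including the existence of the factorization,
the uniqueness of the pairs and the formulas for pseudoinverses.

The operators are reduced to the Riesz projection on the space of functions
whose Fourier coefficients are symmetric or skew-symmetric under a reflection
of $\Z$. There the defect numbers can be counted. The antisymmetric
factorization is obtained by averaging the two outer factors of an ordinary
Wiener--Hopf factorization, one of them inverted and flipped.
\end{abstract}

\section{Introduction}

Let $L^2$ and $L^\infty$ be the Lebesgue spaces on the unit circle $\T$, let
$H^2$ and $H^\infty$ be the Hardy spaces, and let $\Hm$ be the complex
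conjugate of $H^\infty$. We write $G\mathcal A$ for the group of invertible
elements of an algebra $\mathcal A$. On $(L^2)^N$ we have the orthogonal
projection $P$ onto $(H^2)^N$, the projection $Q=I-P$ and the flip
$(Jf)(t)=t\iv f(t\iv)$. A matrix function $A\in(L^\infty)\NN$ is identified
with the operator of multiplication by it. With $\wt A(t)=A(t\iv)$,
\[
J^2=I,\qquad JP=QJ,\qquad JA=\wt AJ.
\]
The Toeplitz and Hankel operators $T(A)$ and $H(A)$ are the restrictions of
$PA$ and $PAJ$ to $(H^2)^N$. Their adjoints are $T(A^*)$ and $H(\wt A^*)$.

The defect numbers of $T(A)$, that is, the dimensions of its kernel and
cokernel, are classically read off from a Wiener--Hopf factorization of $A$
\cite{CG}. Ehrhardt \cite{E1} found the corresponding result for the operators
\begin{equation}\label{f.MN}
\cM_W(A)=T(A)+H(AW),\qquad \cN_W(A)=T(A)+H(W\wt A),
\end{equation}
where $W\in\C\NN$, $W^2=I$, and $A$ is invertible and sufficiently smooth.
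This is \cite[Thm.~4.6]{E1}, the main theorem of that paper. It rests on a
factorization theory \cite[Thms.~3.2, 3.3]{E1}, and the results on singular
integral operators with flip and on general Toeplitz + Hankel operators are
derived from it. For later developments see \cite{E2} and the survey
\cite{DS2}. Singular integral operators with linear fractional Carleman shifts
are treated in \cite{DK,KLR,LR}.

Our purpose is to give a simpler proof of this theorem, which is
Theorem~\ref{t.main} below, and of the factorization theory behind it. The
proof in \cite{E1} passes from an antisymmetric factorization with diagonal
middle factor $D$ to a second factorization $A=A_-RA_0$. Here $R$ has to solve
$D=RW\wt R\iv$, and is constructed by pairing off the odd exponents of $D$.
Product formulas for the operators (\ref{f.MN}) and four lemmas then give one
defect number, and the index theorem for block Toeplitz operators gives the
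other. We avoid all of these steps by allowing the domain of the operator to
change. The operator $\cM_W(A)$ is equivalent to the restriction of $P$ to the
fixed space of the involution $DJ$. This restriction splits into scalar pieces
whatever the parity of the exponents, and it displays the kernel, the cokernel
and a pseudoinverse at once.

The same count proves the uniqueness of the characteristic pairs. Existence
follows by taking an arithmetic mean. Thus the theorem describing all
Wiener--Hopf factorizations of a given function, which \cite{E1} quotes for
both purposes, is not needed either, nor are the matrix square roots used
there. Apart from the standing hypotheses of \cite{E1} on the algebra of
generating functions, we use only Fourier series and linear algebra. In the
last two sections we recover the applications given in \cite{E1}. One
supplementary assertion there, about a pseudoinverse of $T(a)+H(b)$, turns out
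to need a small correction.

Several ingredients come from earlier work. Basor and Ehrhardt
\cite[Sect.~2]{BE} identify $H^p$ with the fixed space of $J$ in their study
of the scalar operator $T(a)+H(a)$; even and odd extensions play this role in
\cite{CS}. For scalar $g$ with $g\wt g=1$, Didenko and Silbermann
\cite[Sect.~3]{DS1} split $\ker T(g)$ into the eigenspaces of a weighted flip.
These are the closest precursors of Section~\ref{s2}. The triangular matrix in
the proof of Theorem~\ref{t.ex} and the unitary operator in Section~\ref{s5}
are from \cite{E1}. The mean is the familiar device of intertwining two
involutions $\sigma,\tau$ by $\frac12(I+\sigma\tau)$, as in the proof of
Hilbert's Theorem~90. Our comparisons and the correction refer to the text of
\cite{E1}; we have not seen the full texts of \cite{DK,E2,KLR,LR}.

Finally, we fix two terms. A \emph{pseudoinverse} of a bounded operator $K$
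between Hilbert spaces is a bounded operator $K^\dagger$ with
$KK^\dagger K=K$ and $K^\dagger KK^\dagger=K^\dagger$. Every bounded one-sided
inverse is a pseudoinverse. If $U$ and $V$ are isomorphisms, then $UKV$ is
\emph{equivalent} to $K$. It is Fredholm if $K$ is, it has the same defect
numbers, and it has the pseudoinverse $V\iv K^\dagger U\iv$.

\section{The Riesz projection on fixed spaces}\label{s2}

If $F\in(L^\infty)\NN$ and $F\wt F=I$, then $(FJ)^2=I$. For such $F$ we put
\[
E_F=\{f\in(L^2)^N: FJf=f\},\qquad P_F=P|_{E_F}:E_F\to(H^2)^N.
\]

\begin{lemma}\label{l.fix}
Let $F\wt F=I$, $A\in G(L^\infty)\NN$ and $F'=AF\wt A\iv$.
\begin{itemize}
\item[(a)] Multiplication by $A$ is an isomorphism of $E_F$ onto $E_{F'}$.
\item[(b)] If $A\in G(\Hm)\NN$, then $PA=T(A)P$ and $T(A)\iv=T(A\iv)$.
In particular, $P_{F'}$ is equivalent to $P_F$.
\item[(c)] If $W\in\C\NN$ and $W^2=I$, then $P_W$ is invertible and
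$P_W\iv=I+WJ$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $A(FJ)A\iv=F'J$.

(b) Both $A$ and $A\iv$ leave $\im Q$ invariant, so that
$PA^{\pm1}=PA^{\pm1}P$. This gives the two identities, and
$P_{F'}A=T(A)P_F$ on $E_F$.

(c) The involution $WJ$ interchanges $\im P$ and $\im Q$. Hence it fixes $f$
if and only if $Qf=WJPf$.
\end{proof}

Next we consider the diagonal functions
\begin{equation}\label{f.D}
D(t)=\diag(\ro_1t^{\ka_1},\dots,\ro_Nt^{\ka_N}),\qquad
(\ro_k,\ka_k)\in\{-1,1\}\times\Z,
\end{equation}
which satisfy $\wt D=D\iv=D^*$. Following \cite{E1}, we put
\[
\Theta(\ro,\ka)=\begin{cases}\ka/2&\text{for even }\ka,\\
(\ka-\ro)/2&\text{for odd }\ka.\end{cases}
\]

\begin{lemma}\label{l.D}
The operator $P_D$ is Fredholm,
\[
\dim\ker P_D=-\sum_{\ka_k<0}\Theta(\ro_k,\ka_k),\qquad
\dim\ker P_D^*=\sum_{\ka_k>0}\Theta(\ro_k,\ka_k),
\]
and $P_D^\dagger=(I+DJ)(I-\frac12H(D)):(H^2)^N\to E_D$ is a pseudoinverse of
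$P_D$.
\end{lemma}

\begin{proof}
All operators act componentwise, so let $N=1$ and $D=\ro t^\ka$. The
involution $\sigma=DJ$ is then given by
\[
\sigma t^n=\ro\,t^{\ka-1-n}.
\]
Write $L^2=L_-\oplus L_0\oplus L_+$, where $t^n$ is placed in $L_-$, $L_0$ or
$L_+$ according as two, one or none of the numbers $n$ and $\ka-1-n$ are
negative. These spaces are invariant under $P$ and $\sigma$, and
$H(D)=P\sigma$ on $H^2$. Thus $P_D$ and $P_D^\dagger$ split into three blocks.
\begin{itemize}
\item On $L_-$ we have $P=0$. The blocks of $P_D$ and $P_D^\dagger$ are the
zero maps between $E_D\cap L_-$ and $\{0\}$.
\item On $L_0$ the involution $\sigma$ interchanges $PL_0$ and $QL_0$. Hence
$H(D)=0$ on $PL_0$, and the block of $P_D^\dagger$ is $I+\sigma$. As in
Lemma~\ref{l.fix}(c), it is the inverse of the block of $P_D$.
\item On $L_+$ we have $P=I$. The block of $P_D$ is the inclusion of
$E_D\cap L_+$ into $L_+$. That of $P_D^\dagger$ is
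$(I+\sigma)(I-\frac12\sigma)=\frac12(I+\sigma)$, a left inverse of the
inclusion.
\end{itemize}
So $P_D^\dagger$ is a pseudoinverse, the kernel of $P_D$ is $E_D\cap L_-$, and
the cokernel is $L_+/(E_D\cap L_+)$.

The space $L_-$ is spanned by the $t^n$ with $\ka\le n<0$, and $L_+$ by those
with $0\le n<\ka$. At most one of the two is nonzero, and $\sigma$ reverses
its $|\ka|$ basis vectors and multiplies them by $\ro$. Each interchanged pair
gives one fixed vector. For odd $\ka$ there is also a middle vector, which is
fixed exactly if $\ro=1$. The fixed space thus has dimension $|\ka|/2$ for
even $\ka$ and $(|\ka|+\ro)/2$ for odd $\ka$. This equals $-\Theta(\ro,\ka)$
if $\ka<0$, and $\ka-\Theta(\ro,\ka)$ if $\ka>0$.
\end{proof}

\section{Antisymmetric factorizations}

From now on $\cB$ is an algebra of the kind admitted in \cite[Sect.~3.1]{E1}.
That is, $\cB$ is an inverse closed Banach subalgebra of $C(\T)$ which
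contains the trigonometric polynomials, is invariant under $a\mapsto\wt a$,
and has the following property. For all $N$, every $F\in G\cB\NN$ has a
Wiener--Hopf factorization
\begin{equation}\label{f.WH}
F=F_-\Lambda F_+,\qquad F_\pm\in G\cB_\pm\NN,\qquad
\Lambda=\diag(t^{\ka_1},\dots,t^{\ka_N}),
\end{equation}
where $\ka_k\in\Z$, $\cB_+=\cB\cap H^\infty$ and $\cB_-=\cB\cap\Hm$. The
standard examples are the Wiener algebra and the H\"older algebras $C^\alpha$,
$0<\alpha<1$.

An \emph{antisymmetric factorization} of $F$ is a representation
\begin{equation}\label{f.anti}
F=A_-D\wt A_-\iv,\qquad A_-\in G\cB_-\NN,
\end{equation}
with $D$ as in (\ref{f.D}). The $(\ro_k,\ka_k)$ are its \emph{characteristic
pairs}. On putting $A_+=\wt A_-\iv\in G\cB_+\NN$, it takes the equivalent form
$F=\wt A_+\iv DA_+$.

\begin{theorem}\label{t.ex}
Every $F\in G\cB\NN$ with $F\wt F=I$ has an antisymmetric factorization. Its
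characteristic pairs are determined by $F$ up to order.
\end{theorem}

\begin{proof}
\emph{Existence.} Take a factorization (\ref{f.WH}). After conjugating
$\Lambda$ by a permutation matrix we may suppose that
$\ka_1\le\dots\le\ka_N$. Partition all matrices into blocks by grouping equal
exponents. Put $U=F_+\wt F_-\in G\cB_+\NN$ and
$X=F_-\iv F\wt F_-=\Lambda U$. Then $X\wt X=I$, whence
\[
\Lambda U=X=\wt X\iv=\wt U\iv\Lambda.
\]
By the first expression the $n$th Fourier coefficient of the entry $X_{jk}$
vanishes for $n<\ka_j$, and by the last it vanishes for $n>\ka_k$. So $X$ is a
block upper triangular trigonometric polynomial, and its block diagonal part
is $X_0=\Lambda S$ with a constant block diagonal matrix $S$. The block
diagonal part of $X\wt X=I$ reads $X_0\wt X_0=S^2=I$.

Now put $C=\frac12(I+X\wt X_0)=\frac12(I+\wt U\iv S)$. This is a polynomial in
$t\iv$, and it is upper triangular with ones on the diagonal. Hence $C\iv$ is
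a polynomial in $t\iv$ as well, and $C\in G\cB_-\NN$. Moreover,
\[
X\wt C=\tfrac12(X+X_0)=CX_0.
\]
Since $S^2=I$, there is an invertible constant block diagonal matrix $Z$ with
$Z\iv SZ=\diag(\ro_1,\dots,\ro_N)$, $\ro_k=\pm1$. It commutes with $\Lambda$,
so $X_0=ZDZ\iv$. Thus $F=F_-X\wt F_-\iv=A_-D\wt A_-\iv$ with
\[
A_-=F_-CZ=\tfrac12\big(F_-+\wt F_+\iv S\big)Z.
\]

\emph{Uniqueness.} Take any factorization (\ref{f.anti}) and any
$(\ro,\ka)\in\{-1,1\}\times\Z$. The function $F'=-\ro t^{1-\ka}F$ has an
antisymmetric factorization with the same $A_-$ and the pairs
$(-\ro\ro_k,\ka_k-\ka+1)$. Since $\Theta(-\ro\ro_k,1)$ is $1$ for $\ro_k=\ro$
and $0$ otherwise, Lemmas \ref{l.fix}(b) and~\ref{l.D} give
\[
\dim\ker P_{F'}^*=\#\{k:(\ro_k,\ka_k)=(\ro,\ka)\}
+\sum_{\ka_k>\ka}\Theta(-\ro\ro_k,\ka_k-\ka+1).
\]
Suppose that some pair occurs with different multiplicities in two
factorizations, and let $(\ro,\ka)$ be such a pair with $\ka$ maximal. Then
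the left side and the last sum are the same for both factorizations, but the
remaining term is not. This is a contradiction.
\end{proof}

The proof shows that the signs belonging to an exponent are the eigenvalues of
the corresponding diagonal block of $U(0)=F_+(0)F_-(\infty)$. For $N=1$ this
is the factorization signature of \cite{DS1}.

\section{The main theorem}

We now combine the two preceding sections.

\begin{theorem}[Ehrhardt]\label{t.main}
Let $A\in G\cB\NN$, $W\in\C\NN$ and $W^2=I$. Then $\cM_W(A)$ and $\cN_W(A)$
are Fredholm, and the functions $AW\wt A\iv$ and $\wt A\iv WA$ have
antisymmetric factorizations, whose characteristic pairs are unique up to
order.
\begin{itemize}
\item[(a)] For every antisymmetric factorization $AW\wt A\iv=A_-D\wt A_-\iv$,
the dimensions of $\ker\cM_W(A)$ and $\ker\cM_W(A)^*$ are, respectively,
\begin{equation}\label{f.a}
-\sum_{\ka_k<0}\Theta(\ro_k,\ka_k)\qquad\text{and}\qquad
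\sum_{\ka_k>0}\Theta(\ro_k,\ka_k),
\end{equation}
and $\cM_W(A)$ has the pseudoinverse
\begin{equation}\label{f.pa}
\cN_W(A\iv A_-)\big(I-\tfrac12H(D)\big)T(A_-\iv).
\end{equation}
\item[(b)] For every antisymmetric factorization $\wt A\iv WA=\wt A_+\iv DA_+$,
the dimensions of $\ker\cN_W(A)$ and $\ker\cN_W(A)^*$ are, respectively,
\begin{equation}\label{f.b}
-\sum_{\ka_k<0}\Theta(-\ro_k,\ka_k)\qquad\text{and}\qquad
\sum_{\ka_k>0}\Theta(-\ro_k,\ka_k),
\end{equation}
and $\cN_W(A)$ has the pseudoinverse
\begin{equation}\label{f.pb}
T(A_+\iv)\big(I-\tfrac12H(D\iv)\big)\cM_W(A_+A\iv).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Both functions satisfy the hypothesis of Theorem~\ref{t.ex}, which gives the
assertions about factorizations.

(a) Put $B=A\iv A_-$. The factorization says that $W=BD\wt B\iv$. By
Lemma~\ref{l.fix}(a),(c), the operator $V=P_WB:E_D\to(H^2)^N$ is an
isomorphism. Since $\cM_W(A)=PA(I+WJ)=PAP_W\iv$, Lemma~\ref{l.fix}(b) gives
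\[
\cM_W(A)V=PA_-|_{E_D}=T(A_-)P_D.
\]
So $\cM_W(A)$ is equivalent to $P_D$. By Lemma~\ref{l.D} it is Fredholm with
the defect numbers (\ref{f.a}) and the pseudoinverse
$VP_D^\dagger T(A_-\iv)$. The latter is (\ref{f.pa}), because $BD=W\wt B$
yields
\[
V(I+DJ)=PB+PW\wt BJ=\cN_W(B)\qquad\text{on }(H^2)^N.
\]

(b) The proof of (a) used only that $A\in G(L^\infty)\NN$ and
$A_-\in G(\Hm)\NN$. Hence, whether or not $\cB$ is closed under complex
conjugation, it applies to the operator $\cN_W(A)^*=\cM_{W^*}(A^*)$ and the
adjoint factorization
\[
A^*W^*(\wt A^*)\iv=A_+^*D\iv(\wt A_+^*)\iv .
\]
Here the pairs are $(\ro_k,-\ka_k)$, and (\ref{f.b}) follows from
$\Theta(\ro,-\ka)=-\Theta(-\ro,\ka)$. The resulting pseudoinverse of
$\cN_W(A)^*$ is
\[
\cN_{W^*}\big((A_+A\iv)^*\big)\big(I-\tfrac12H(D\iv)\big)
T\big((A_+\iv)^*\big).
\]
As $H(D\iv)$ is selfadjoint, the adjoint of this operator is (\ref{f.pb}).
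\end{proof}

\begin{corollary}\label{c.inv}
With the pairs of part {\rm(a)}, $\cM_W(A)$ is invertible if and only if
$\ka_k\in\{0,\ro_k\}$ for all $k$. With the pairs of part {\rm(b)}, $\cN_W(A)$
is invertible if and only if $\ka_k\in\{0,-\ro_k\}$ for all $k$. The inverses
are then {\rm(\ref{f.pa})} and {\rm(\ref{f.pb})}.
\end{corollary}

\begin{proof}
None of the sums in (\ref{f.a}) and (\ref{f.b}) has terms of opposite signs,
and $\Theta(\ro,\ka)$ vanishes exactly for $\ka\in\{0,\ro\}$.
\end{proof}

\section{Application to singular integral operators with flip}\label{s5}

In the rest of the paper
$W=\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)\in\C\NNN$. For
$A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\cB\NNN$, the
following operators on $(L^2)^N$ are considered in \cite{E1}:
\begin{gather*}
\cT(A)=(P,\,JP)A\begin{pmatrix}P\\PJ\end{pmatrix},\qquad
\cH(A)=(P,\,JP)A\begin{pmatrix}Q\\QJ\end{pmatrix},\\
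\Phi(A)=\cT(A)+\cH(A)=P(a+bJ)+Q(\wt d+\wt cJ),\\
\Psi(A)=\cT(A)+\cH(W\wt AW)=(a+\wt cJ)P+(\wt d+bJ)Q.
\end{gather*}
The next result is \cite[Thm.~5.4]{E1}, and we deduce it as is done there.

\begin{theorem}\label{t.sio}
Let $A\in G\cB\NNN$. With the factorization of
Theorem~{\rm\ref{t.main}(a)}, the operator $\Phi(A)$ has the defect numbers
{\rm(\ref{f.a})} and the pseudoinverse
\[
\Psi(A\iv A_-)\big(I-\tfrac12\cH(DW)\big)\cT(A_-\iv).
\]
With the factorization of Theorem~{\rm\ref{t.main}(b)}, the operator $\Psi(A)$
has the defect numbers {\rm(\ref{f.b})} and the pseudoinverse
\[
\cT(A_+\iv)\big(I-\tfrac12\cH(D\iv W)\big)\Phi(A_+A\iv).
\]
The criteria of Corollary~{\rm\ref{c.inv}} hold for $\Phi(A)$ and $\Psi(A)$,
respectively.
\end{theorem}

\begin{proof}
The operator $\Omega=(P,\,JP):(H^2)^{2N}\to(L^2)^N$ is unitary, with
$\Omega^*=\binom{P}{PJ}$ and $WJ\Omega^*=\binom{Q}{QJ}$. Therefore
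\begin{equation}\label{f.unit}
\Omega^*\cT(A)\Omega=T(A),\qquad \Omega^*\cH(A)\Omega=H(AW)
\end{equation}
for every $A\in\cB\NNN$. Hence $\Omega^*\Phi(A)\Omega=\cM_W(A)$ and
$\Omega^*\Psi(A)\Omega=\cN_W(A)$, and conjugation by $\Omega$ turns each
assertion into one of Theorem~\ref{t.main} or Corollary~\ref{c.inv}.
\end{proof}

\section{Application to general Toeplitz + Hankel operators}

Let $a\in G\cB\NN$, $b\in\cB\NN$ and $K=T(a)+H(b)$. Put
\[
A=\begin{pmatrix}a&b\\0&I\end{pmatrix},\qquad
B=\begin{pmatrix}a&0\\ \wt b&I\end{pmatrix}.
\]
Below, matrices of size $2N\times2N$ are split into two block rows or two
block columns of equal size.

\begin{theorem}\label{t.gen}
The operator $K$ is Fredholm.
\begin{itemize}
\item[(a)] If $AW\wt A\iv=A_-D\wt A_-\iv$ is an antisymmetric factorization,
then $K$ has the defect numbers {\rm(\ref{f.a})}. In this case write
$A\iv A_-=\binom{u_1}{u_2}$, $A_-\iv=(v_1,v_2)$, and put
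\[
X=\big(T(u_1)+H(\wt u_2)\big)\big(I-\tfrac12H(D)\big)T(v_1).
\]
\item[(b)] If $\wt B\iv WB=\wt B_+\iv DB_+$ is an antisymmetric factorization,
then $K$ has the defect numbers {\rm(\ref{f.b})}. In this case write
$B_+\iv=\binom{w_1}{w_2}$, $B_+B\iv=(y_1,y_2)$, and put
\[
X=T(w_1)\big(I-\tfrac12H(D\iv)\big)\big(T(y_1)+H(y_2)\big).
\]
\end{itemize}
In both cases $KXK=K$. Consequently $XKX$ is a pseudoinverse of $K$, and $X$
is a left (right) inverse of $K$ if $K$ is injective (surjective).
\end{theorem}

\begin{proof}
Since $H(I)=0$, we have $\cM_W(A)=Y\diag(K,I)$ and $\cN_W(B)=\diag(K,I)Y'$
with the invertible operators
\[
Y=\begin{pmatrix}I&T(b)+H(a)\\0&I\end{pmatrix},\qquad
Y'=\begin{pmatrix}I&0\\T(\wt b)+H(\wt a)&I\end{pmatrix}.
\]
So Theorem~\ref{t.main} gives the Fredholm property and the defect numbers.
With the pseudoinverses of that theorem, $\cM_W(A)^\dagger Y$ and
$Y'\cN_W(B)^\dagger$ are pseudoinverses of $\diag(K,I)$. Their upper left
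blocks are the operators $X$ of (a) and (b). Hence $KXK=K$.
\end{proof}

By (\ref{f.unit}), this theorem also covers the most general operators in
\cite{E1}, those of \cite[Thm.~7.2]{E1}. Indeed, for $a\in G\cB\NNN$ and
$b\in\cB\NNN$ the operator $\cT(a)+\cH(bW)$ is unitarily equivalent to
$T(a)+H(b)$. Its defect numbers are therefore (\ref{f.a}), formed with the
$4N$ characteristic pairs of
\[
\begin{pmatrix}b\wt a\iv&a-b\wt a\iv\wt b\\
\wt a\iv&-\wt a\iv\wt b\end{pmatrix}.
\]

In \cite[Thms.~6.1, 6.2]{E1} the operator $X$ itself is stated to be a
pseudoinverse of $K$. However, the relation $XKX=X$ can fail when both defect
numbers are positive. This is why Theorem~\ref{t.gen} uses $XKX$.

\begin{example}
Let $N=2$, $a=\diag(t,t\iv)$ and $b=0$, so that
$AW\wt A\iv=\left(\begin{smallmatrix}0&a\\a&0\end{smallmatrix}\right)$. Put
\[
v=\begin{pmatrix}1&0\\t\iv&1\end{pmatrix},\qquad
A_-=\begin{pmatrix}v&I\\v&-I\end{pmatrix},\qquad D=\diag(a,-a).
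\]
As $va=a\wt v$, these matrices give an antisymmetric factorization. We have
$u_1=a\iv(v,I)$, $u_2=(v,-I)$ and $v_1=\frac12\binom{v\iv}{I}$. For the
constant function $h=(1,0)^T$,
\[
T(v_1)h=\tfrac12(1,0,1,0)^T,\qquad
x:=\big(I-\tfrac12H(D)\big)T(v_1)h=\tfrac14(1,0,3,0)^T.
\]
Then $u_1x=\frac14(4t\iv,1)^T$ and $u_2x=\frac14(-2,t\iv)^T$, so that
\[
Xh=Pu_1x+PJu_2x=(0,\tfrac12)^T.
\]
This vector lies in the kernel of $K=T(a)$. Hence $XKXh=0\ne Xh$. Taking
adjoints gives an example for case (b).
\end{example}

\end{document}
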